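\documentclass[11pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\crit}{{\rm crit}}
\newcommand{\Adv}{{\rm Adv}}
\newcommand{\zero}{\mathbf{0}}

\title{Certificate complexity, degree and exact quantum queries\\ under iterated composition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Certificate complexity ($C(f)$), decision tree depth ($D(f)$) and exact quantum query complexity ($Q_E(f)$) are polynomially related for total boolean functions, but the best exponents are not known. We show that $C(f)$ can be as large as $Q_E(f)^{2-\varepsilon}$, for every $\varepsilon>0$. The largest exponent known before was $3/2$.

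We then show that going beyond the exponent $2$ is a purely classical problem. Exact quantum algorithms have a polynomially superquadratic advantage over decision trees if and only if some single function satisfies $D(f)>\deg(f)^2$, and the same holds with $C$ in place of $D$. Both results come from composing fixed functions with themselves, together with two recent theorems on quantum query complexity.

Finally, we settle the smallest open case of the problem of separating block sensitivity from degree: a boolean function of degree $4$ has block sensitivity at most $9$, and this is tight. This answers a question of Proskurin, and shows that a function beating Kushilevitz's exponent $\log_3 6$ must have degree at least $5$.
\end{abstract}

\section{Introduction}

\subsection{Critical exponents and exact quantum algorithms}

A quantum query algorithm is {\em exact} if its answer is correct with probability $1$ on every input. The least number of queries with which such an algorithm computes $f$ is denoted $Q_E(f)$. For total boolean functions, which are the only ones considered here, the degree and the decision tree depth satisfy
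\[
\deg(f)/2 \leq Q_E(f) \leq D(f) \leq 2\deg(f)^3
\]
\cite{BBCMW,Mid}. So $Q_E$ is polynomially related to the usual classical measures, and the question is what the exponents are.

For measures $a$ and $b$, call $r\geq 0$ {\em admissible} for $(a,b)$ if there is a constant $K$ such that $a(f)\leq K b(f)^r+K$ for all $f$. As in \cite{GSS}, the {\em critical exponent} $\crit(a,b)$ is the infimum of the admissible numbers. A table of these exponents, as they stood in 2021, appears in \cite{ABKRT}.

The first superlinear advantage for exact quantum algorithms was found by Ambainis \cite{Amb}, whose example gives $\crit(a,Q_E)\geq 1.15$ for every measure $a$ between sensitivity and decision tree depth. Ambainis et al.\ \cite{ABB} later proved $\crit(D,Q_E)\geq 2$. Their function has small certificates, so it says nothing about certificate complexity $C$, which is at most $D$. Very recently Chiruvella, Kayal, Mittal, Paraashar and Saurabh \cite{CKMPS} raised the exponent for sensitivity to $3/2$. To our knowledge the best bounds for certificate complexity were therefore
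\[
3/2\leq \crit(C,Q_E)\leq 3.
\]

Since $\deg(f)\leq 2Q_E(f)$, any separation of a measure from $Q_E$ is also a separation from degree. The converse can fail for a given function, because a function of low degree may be hard for quantum algorithms. For example, Pabbaraju \cite{Pab} showed that $\crit(C,\deg)\geq 2$, but a bound on the degree does not by itself supply an algorithm. It is open whether any of $\crit(C,\deg)$, $\crit(D,\deg)$, $\crit(C,Q_E)$ and $\crit(D,Q_E)$ exceeds $2$.

For block sensitivity $bs$ the corresponding problem is older. Nisan and Szegedy \cite{NS} proved $\crit(bs,\deg)\leq 2$. The best lower bound, $\log_3 6\approx 1.63$, comes from iterating a function of Kushilevitz that has degree $3$ and block sensitivity $6$ (see \cite{NW}). Since $4^{\log_3 6}\approx 9.59$, a function of degree $4$ and block sensitivity $10$ would improve it. Proskurin \cite{Pro} showed that symmetrization does not exclude such a function, determined the univariate polynomial that it would have to produce, and left its existence open.

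\subsection{The results of this paper}

Write $f^{(k)}$ for the composition of $k$ copies of $f$. We prove three theorems.

\begin{theorem}
\label{thm:quadratic}
For every $\varepsilon>0$ there is a boolean function $g$ such that $Q_E(g^{(k)})\rightarrow\infty$ and
\[
C(g^{(k)})\geq Q_E(g^{(k)})^{2-\varepsilon}
\]
for all sufficiently large $k$. In particular, $\crit(C,Q_E)\geq 2$.
\end{theorem}

\begin{theorem}
\label{thm:transfer}
Let $m\in\{C,D\}$. Then
\[
0\;\leq\;\crit(m,Q_E)-2\;\leq\;\crit(m,\deg)-2\;\leq\;5\,\bigl(\crit(m,Q_E)-2\bigr).
\]
Moreover, $\crit(m,Q_E)=2$ if and only if $m(f)\leq \deg(f)^2$ for every boolean function $f$.
\end{theorem}

\begin{theorem}
\label{thm:four}
The largest block sensitivity of a boolean function of degree $4$ is $9$.
\end{theorem}

The remaining sections are arranged as follows.

\begin{itemize}
\item Section \ref{sec:prelim} fixes notation and states the results that we quote.
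\item Section \ref{sec:criterion} shows that, for $m\in\{C,D\}$, an asymptotic bound on $m$ in terms of $Q_E$ is equivalent to an inequality with constant $1$ between $m$, the degree and the adversary bound.
\item Section \ref{sec:examples} gives the examples that prove Theorems \ref{thm:quadratic} and \ref{thm:transfer}.
\item Section \ref{sec:four} proves Theorem \ref{thm:four}. It does not depend on Sections \ref{sec:criterion} and \ref{sec:examples}.
\item Appendix \ref{sec:inclusion} proves a standard lemma on inclusion matrices.
\end{itemize}

The closest earlier work is \cite{CKMPS}, which builds on work of Pednekar and Podder \cite{PP}. It determines the growth rate of $Q_E(f^{(k)})$, and derives a transfer principle for measures $L$ that satisfy $L(f^{(k)})\geq L(f)^k$ for all $f$. Decision tree depth is such a measure, but certificate complexity is not. The idea of balancing degree against the adversary bound by composing with a second function is also from \cite{CKMPS}, where that function is an OR. We use instead the examples of Ambainis, Iraids and Kokainis \cite{AIK}, which separate $C$ from bounded-error quantum query complexity.

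Theorems \ref{thm:quadratic} and \ref{thm:transfer} are short deductions from these results and the composition laws; we give no new quantum algorithm. We also do not determine any of the critical exponents. Those in Theorem \ref{thm:transfer} are only known to lie in $[2,3]$, and Theorem \ref{thm:four} closes one route to improving $\log_3 6$ without showing that this exponent is optimal.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Complexity measures}

Let $f:\{0,1\}^n\rightarrow\{0,1\}$ and $x\in\{0,1\}^n$. We write $\zero$ for an all-zero input.

\begin{itemize}
\item A set $S\subseteq[n]$ is a {\em certificate} for $f$ at $x$ if $f(y)=f(x)$ whenever $y$ agrees with $x$ on $S$. The least size of one is $C_x(f)$, and $C(f)=\max_x C_x(f)$.
\item $bs(f)$ is the largest number of disjoint sets of coordinates, at any one input, such that flipping any one of the sets changes the value of $f$.
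\item $D(f)$ is the least depth of a decision tree for $f$.
\item $\deg(f)$ is the degree of the real multilinear polynomial that agrees with $f$ on $\{0,1\}^n$.
\item $Q(f)$ and $Q_E(f)$ are the quantum query complexities of $f$ with error $1/3$ and with no error.
\item $\Adv(f)$ is the general (negative-weight) adversary bound of \cite{HLS}. We use it only through the facts quoted below.
\end{itemize}

None of $C$, $bs$, $D$, $\deg$, $Q$, $Q_E$ and $\Adv$ changes when some inputs, or the output, are complemented. We put
\[
\rho(f)=\max\{\deg(f),\Adv(f)\}.
\]

\begin{fact}
\label{fact:relations}
There is an absolute constant $K_0\geq 2$ such that every non-constant $f$ satisfies:
\begin{enumerate}
\item $C(f)\leq D(f)$ and $Q(f)\leq Q_E(f)\leq D(f)$.
\item $\deg(f)\leq 2Q_E(f)$ \cite{BBCMW} and $D(f)\leq 2\deg(f)^3$ \cite{Mid}.
\item $Q(f)/K_0\leq \Adv(f)\leq K_0\,Q(f)$ \cite{HLS,Rei}.
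\item $\deg(f)\leq \Adv(f)^2$ \cite{Huang,ABKRT}.
\end{enumerate}
In particular, $\rho(f)\leq K_0\,Q_E(f)$.
\end{fact}

\subsection{Compositions}

If $f$ has $n$ variables and $g$ has $\ell$ variables, then $f\circ g$ is the function of $n\ell$ variables given by
\[
(f\circ g)(x^1,\ldots,x^n)=f\bigl(g(x^1),\ldots,g(x^n)\bigr),\qquad x^i\in\{0,1\}^{\ell}.
\]
We call $x^i$ the $i$th {\em block} of the input. Composition is associative, and a composition of non-constant functions is non-constant.

\begin{fact}
\label{fact:mult}
If $f$ and $g$ are non-constant, then $a(f\circ g)=a(f)a(g)$ for $a=\deg$ \cite{Tal}, for $a=D$ \cite{Tal,Mon}, and for $a=\Adv$ \cite{HLS,Rei}.
\end{fact}

\subsection{Two recent theorems}

\begin{theorem}[\cite{CKMPS}]
\label{thm:CKMPS}
Every non-constant boolean function $f$ satisfies
\[
\lim_{k\rightarrow\infty}Q_E(f^{(k)})^{1/k}=\rho(f).
\]
\end{theorem}

The second theorem is the near-quartic separation of $C$ from $Q$. We need only the following weak form. See also the concurrent work of Ben-David and Kothari \cite{BK}.

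\begin{theorem}[\cite{AIK}]
\label{thm:AIK}
For every $\delta>0$ there are boolean functions $g$, with $Q(g)$ arbitrarily large, such that $C(g)\geq Q(g)^{4-\delta}$.
\end{theorem}

\section{Critical exponents in terms of single functions}
\label{sec:criterion}

In Section \ref{sec:analysing} we state two lemmas and deduce from them the criterion used in the rest of the paper. The lemmas are proved in Section \ref{sec:lemmas}. Throughout, $m$ denotes either $C$ or $D$.

\subsection{Analysing $\crit(m,Q_E)$}
\label{sec:analysing}

Suppose that $m(f)$ is large compared with $\rho(f)$. By Theorem \ref{thm:CKMPS}, the iterates of $f$ have exact algorithms of cost about $\rho(f)^k$. We would like $m$ to grow like $m(f)^k$ along the same iterates. This is so for $D$, but it can fail for $C$.

\medskip
\noindent
{\bf Example.} Let $f$ be the NAND of two bits. Then $C(f)=2$, but $C(f^{(k)})=2^{\lceil k/2\rceil}$. The hard input of $f$ has value $0$ and consists of $1$'s, and the value $1$ is cheap to certify. Complementing both inputs turns $f$ into OR, whose hard input has value $0$ and consists of $0$'s. The $k$th iterate of OR has certificate complexity $2^k$.
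\medskip

The same change of variables works for every function. Call $f$ {\em grounded} if it is non-constant and $f(\zero)=0$. For grounded $f$ define
\[
C^{\flat}(f)=C_{\zero}(f),\qquad D^{\flat}(f)=D(f).
\]
Thus $m^{\flat}(f)\leq m(f)$.

\begin{lemma}
\label{lem:ground}
For every non-constant $f$ there is a grounded $f'$ with $m^{\flat}(f')=m(f)$, $\deg(f')=\deg(f)$ and $\Adv(f')=\Adv(f)$.
\end{lemma}

\begin{lemma}
\label{lem:super}
If $f$ and $g$ are grounded, then so is $f\circ g$, and $m^{\flat}(f\circ g)\geq m^{\flat}(f)\,m^{\flat}(g)$.
\end{lemma}

For $m=C$, Lemma \ref{lem:super} is a special case of the description of certificates of composed functions due to Gilmer, Saks and Srinivasan \cite{GSS}; see also \cite{Tal}. The two lemmas give the following criterion. For $m=D$ its first part is an instance of the transfer principle of \cite{CKMPS}.

\begin{theorem}
\label{thm:criterion}
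Let $m\in\{C,D\}$ and $r\geq 0$.
\begin{enumerate}
\item $r$ is admissible for $(m,Q_E)$ if and only if $m(f)\leq\rho(f)^r$ for all non-constant $f$.
\item $r$ is admissible for $(m,\deg)$ if and only if $m(f)\leq\deg(f)^r$ for all non-constant $f$.
\end{enumerate}
In particular, $\crit(m,Q_E)$ and $\crit(m,\deg)$ are themselves admissible.
\end{theorem}

\begin{proof}
If $m(f)\leq\rho(f)^r$ for all non-constant $f$, then $m(f)\leq K_0^r\,Q_E(f)^r$ by Fact \ref{fact:relations}, so $r$ is admissible for $(m,Q_E)$.

Conversely, let $r$ be admissible with constant $K$, and let $f$ be non-constant. Take $f'$ from Lemma \ref{lem:ground}. By Lemma \ref{lem:super},
\[
m(f)^k\leq m^{\flat}(f'^{(k)})\leq m(f'^{(k)})\leq K\,Q_E(f'^{(k)})^r+K\leq 2K\,Q_E(f'^{(k)})^r.
\]
Take $k$th roots and let $k\rightarrow\infty$. Theorem \ref{thm:CKMPS} gives $m(f)\leq\rho(f')^r=\rho(f)^r$.

The second part is proved in the same way, using $\deg(f'^{(k)})=\deg(f)^k$. The last assertion holds because each of the pointwise conditions defines a closed set of numbers $r$.
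\end{proof}

\subsection{Proofs of the lemmas}
\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:ground}]
Choose $x$ with $C_x(f)=C(f)$, and let $f'(y)=f(x\oplus y)\oplus f(x)$. Then $f'$ is grounded and $C_{\zero}(f')=C(f)$. Since $f'$ is obtained from $f$ by complementations, it has the same depth, degree and adversary bound as $f$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:super}]
We have $(f\circ g)(\zero)=f(\zero)=0$, so $f\circ g$ is grounded. For $m=D$ the inequality is Fact \ref{fact:mult}.

For $m=C$, let $S$ be a certificate for $f\circ g$ at $\zero$, and let $S_i$ be its part in the $i$th block. Let $I$ be the set of $i$ for which $S_i$ is a certificate for $g$ at $\zero$. We claim that $I$ is a certificate for $f$ at $\zero$.

Otherwise there is $z$ that vanishes on $I$ and has $f(z)=1$. If $z_i=1$ then $i\notin I$, so there is an input $x^i$ that vanishes on $S_i$ and has $g(x^i)=1$. If $z_i=0$, put $x^i=\zero$. The input $(x^1,\ldots,x^n)$ vanishes on $S$, and $f\circ g$ takes the value $f(z)=1$ on it. This contradicts the choice of $S$.

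Hence $|S|\geq |I|\,C_{\zero}(g)\geq C_{\zero}(f)\,C_{\zero}(g)$.
\end{proof}

\section{Separating examples}
\label{sec:examples}

Both proofs in this section use the following function.

\begin{lemma}
\label{lem:partner}
For every $\delta\in(0,1)$ there is a grounded function $g$ such that $A=\Adv(g)$ satisfies
\[
A>1,\qquad \deg(g)\leq A^2,\qquad D^{\flat}(g)\geq C^{\flat}(g)\geq A^{4-\delta}.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:AIK} there is a function $g$ with $C(g)\geq q^{4-\delta/2}$, where $q=Q(g)$ is so large that $q>K_0$ and $q^{\delta/2}\geq K_0^4$. By Fact \ref{fact:relations} we have $1<q/K_0\leq A\leq K_0q$ and $\deg(g)\leq A^2$. Also
\[
C(g)\geq K_0^4\,q^{4-\delta}\geq (K_0q)^{4-\delta}\geq A^{4-\delta}.
\]
Now apply Lemma \ref{lem:ground} with $m=C$.
\end{proof}

\subsection{A nearly quadratic separation between $C(f)$ and $Q_E(f)$}

\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
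We may assume $\varepsilon<1$. Take $g$ from Lemma \ref{lem:partner} with $\delta=\varepsilon$. Then $1<\rho(g)\leq A^2$. By Theorem \ref{thm:CKMPS}, $Q_E(g^{(k)})$ tends to infinity and is at most $A^{2k+o(k)}$. By Lemma \ref{lem:super}, $C(g^{(k)})\geq A^{(4-\varepsilon)k}$. Since $4-\varepsilon>2(2-\varepsilon)$, the stated inequality holds for all large $k$.
\end{proof}

\subsection{Transferring a superquadratic separation}

A function $f$ with $m(f)>\deg(f)^2$ need not satisfy $m(f)>\rho(f)^2$, since its adversary bound may exceed its degree. The function of Lemma \ref{lem:partner} is unbalanced in the other direction: its adversary bound is the square root of our bound on its degree, and its own separation from that bound is nearly quadratic. Composing suitable iterates of the two functions balances the two quantities and keeps the exponent above $2$. We first bound the imbalance of $f$.

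\begin{claim}
\label{claim:cube}
Every non-constant $f$ satisfies $\Adv(f)\leq\deg(f)^3$.
\end{claim}

\begin{proof}
Fact \ref{fact:relations} gives $\Adv(F)\leq K_0D(F)\leq 2K_0\deg(F)^3$ for every non-constant $F$. Put $F=f^{(k)}$, use Fact \ref{fact:mult}, take $k$th roots and let $k\rightarrow\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Let $r=\crit(m,Q_E)$. Theorem \ref{thm:quadratic} and $C\leq D$ give $r\geq 2$. Since $\deg\leq 2Q_E$, we have $r\leq\crit(m,\deg)$. We will show that every non-constant $f$ satisfies
\begin{equation}
\label{eq:goal}
m(f)\leq\deg(f)^{5r-8}.
\end{equation}
This gives $\crit(m,\deg)\leq 5r-8$, which is the remaining inequality of the theorem.

Let $d=\deg(f)$. If $d=1$, then $f$ is a variable or its complement, and (\ref{eq:goal}) is clear. Assume $d\geq 2$. By Lemma \ref{lem:ground} we may also assume that $f$ is grounded and $m^{\flat}(f)=m(f)$.

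Fix $\delta\in(0,1)$, and take $g$ and $A$ from Lemma \ref{lem:partner}. For an integer $i\geq 1$ let $j=\lceil 2i\log d/\log A\rceil$, so that
\[
d^{2i}\leq A^j\leq A\,d^{2i},
\]
and put $h=f^{(i)}\circ g^{(j)}$. By Fact \ref{fact:mult} and Claim \ref{claim:cube},
\[
\deg(h)\leq d^iA^{2j}\qquad\text{and}\qquad \Adv(h)\leq d^{3i}A^j\leq d^iA^{2j}.
\]
Therefore $\rho(h)\leq A^2d^{5i}$. On the other hand, Lemma \ref{lem:super} gives
\[
m(h)\geq m(f)^iA^{(4-\delta)j}\geq m(f)^i\,d^{(8-2\delta)i}.
\]
By Theorem \ref{thm:criterion} we have $m(h)\leq\rho(h)^r$, and so
\[
m(f)^i\,d^{(8-2\delta)i}\leq A^{2r}d^{5ri}.
\]
The number $A$ does not depend on $i$. Taking $i$th roots and letting $i\rightarrow\infty$ gives $m(f)\leq d^{5r-8+2\delta}$. Letting $\delta\rightarrow 0$ proves (\ref{eq:goal}).

If $r=2$, then (\ref{eq:goal}) reads $m(f)\leq\deg(f)^2$, and this also holds for constant $f$. Conversely, that inequality implies $m(f)\leq 4Q_E(f)^2$, so $r=2$.
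\end{proof}

\section{Block sensitivity in degree four}
\label{sec:four}

The not-all-equal function $x_1+x_2+x_3-x_1x_2-x_1x_3-x_2x_3$ has degree $2$. Its composition with itself has degree $4$, and all $9$ variables are sensitive at $\zero$. So Theorem \ref{thm:four} amounts to excluding block sensitivity $10$.

\subsection{Some standard reductions}

In this section we identify an input with the set of its $1$'s. Call $f:\{0,1\}^n\rightarrow\{0,1\}$ {\em fully sensitive} if $f(\emptyset)=0$ and $f(\{i\})=1$ for all $i\in[n]$. The first two lemmas are the usual reductions from \cite{NS}.

\begin{lemma}
\label{lem:full}
If $bs(F)\geq n$, then there is a fully sensitive function of $n$ variables and degree at most $\deg(F)$.
\end{lemma}

\begin{proof}
Let $B_1,\ldots,B_n$ be disjoint sensitive sets for $F$ at $x$. For $y\subseteq[n]$, let $f(y)=1$ if flipping $\bigcup_{i\in y}B_i$ in $x$ changes the value of $F$, and $f(y)=0$ otherwise. Then $f$ is fully sensitive. It is obtained from $F$ or $1-F$ by replacing each variable by a constant, by some $y_i$, or by some $1-y_i$. Hence its degree is at most $\deg(F)$.
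\end{proof}

\begin{lemma}
\label{lem:sym}
If $f$ has $n$ variables, then there is a real polynomial $p$ of degree at most $\deg(f)$ such that, for $t=0,\ldots,n$, the number $p(t)$ is the average of $f$ over the sets of size $t$.
\end{lemma}

\begin{proof}
A multilinear monomial of degree $j$ has average $\binom{t}{j}/\binom{n}{j}$ over the sets of size $t$.
\end{proof}

The third lemma is a case of a theorem of Gottlieb \cite{Got}. A proof is in Appendix \ref{sec:inclusion}.

\begin{lemma}
\label{lem:inclusion}
Let $u$ be a real function on the $4$-subsets of $[10]$. If $\sum_{U\subset S}u(U)=0$ for every $5$-subset $S$, then $u$ is identically zero.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:four}}

Suppose that some function of degree $4$ has block sensitivity at least $10$. By Lemma \ref{lem:full} there is a fully sensitive $f$ with $10$ variables and degree at most $4$. Let $p$ be its polynomial from Lemma \ref{lem:sym}. Then $p(0)=0$, $p(1)=1$, and $0\leq p(t)\leq 1$ for $t=0,\ldots,10$.

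Our first claim recovers the polynomial found by Proskurin \cite{Pro}.

\begin{claim}
\label{claim:poly}
$p(t)=t(t-5)^2(10-t)/144$.
\end{claim}

\begin{proof}
Since $\deg(p)\leq 4$, its divided difference at the six points $0,1,2,5,9,10$ vanishes:
\[
-\frac{p(0)}{900}+\frac{p(1)}{288}-\frac{p(2)}{336}+\frac{p(5)}{1200}-\frac{p(9)}{2016}+\frac{p(10)}{3600}=0.
\]
Substitute $p(0)=0$ and $p(1)=1$, and use $\frac{1}{288}=\frac{1}{336}+\frac{1}{2016}$. This gives
\[
\frac{1-p(2)}{336}+\frac{p(5)}{1200}+\frac{1-p(9)}{2016}+\frac{p(10)}{3600}=0.
\]
Every term is non-negative, so $p(2)=1$ and $p(5)=p(10)=0$. The polynomial in the claim agrees with $p$ at $0,1,2,5,10$, and hence equals $p$.
\end{proof}

Thus $f$ is $1$ on every pair and $0$ on every $5$-set. Let $\mathcal{Z}$ be the family of triples on which $f$ is $0$. Since $p(3)=7/12$,
\begin{equation}
\label{eq:fifty}
|\mathcal{Z}|=\frac{5}{12}\binom{10}{3}=50.
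\end{equation}
For $X\subseteq[10]$, let $z(X)$ be the number of members of $\mathcal{Z}$ contained in $X$.

\begin{claim}
\label{claim:twograph}
Every $4$-set $U$ has $z(U)\in\{0,2\}$.
\end{claim}

\begin{proof}
Let $S$ be a $5$-set. The polynomial of $f$ has no monomial of degree $5$, so $\sum_{X\subseteq S}(-1)^{|X|}f(X)=0$. Grouping the terms by the size of $X$ gives
\[
0-5+10-\bigl(10-z(S)\bigr)+\sum_{U\subset S,\ |U|=4}f(U)-0=0.
\]
Define $u(U)=f(U)+z(U)/2-1$ on $4$-sets. The set $S$ has five $4$-subsets, and each triple in $S$ lies in two of them. Therefore
\[
\sum_{U\subset S,\ |U|=4}u(U)=\sum_{U\subset S,\ |U|=4}f(U)+z(S)-5=0.
\]
By Lemma \ref{lem:inclusion}, $u$ is identically zero. So $z(U)=2-2f(U)\in\{0,2\}$.
\end{proof}

Triple systems with this property were classified by Frankl and F\"uredi \cite{FF}. We do not need the classification: a standard double count, as in de Caen's Tur\'an bound \cite{dC}, is enough.

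For a pair $e$, let $c(e)$ be the number of members of $\mathcal{Z}$ that contain $e$. Fix $T\in\mathcal{Z}$. For each of the $7$ points $v\notin T$, Claim \ref{claim:twograph} shows that $T\cup\{v\}$ contains exactly one other member of $\mathcal{Z}$. That member consists of $v$ and a pair from $T$. Hence $\sum_{e\subset T}(c(e)-1)=7$, that is,
\[
\sum_{e\subset T}c(e)=10.
\]
Summing over $T\in\mathcal{Z}$ and using (\ref{eq:fifty}) gives $\sum_e c(e)^2=500$. We also have $\sum_e c(e)=3|\mathcal{Z}|=150$, and there are $45$ pairs. Consequently
\[
\sum_e\bigl(c(e)-3\bigr)\bigl(c(e)-4\bigr)=500-7\cdot 150+12\cdot 45=-10.
\]
This is impossible, because $(c-3)(c-4)\geq 0$ for every integer $c$. Theorem \ref{thm:four} follows. \qed

\subsection{A consequence for Kushilevitz's exponent}

\begin{corollary}
If $bs(f)>\deg(f)^{\log_3 6}$, then $\deg(f)\geq 5$.
\end{corollary}

\begin{proof}
It is known that functions of degree $1$, $2$ and $3$ have block sensitivity at most $1$, $3$ and $6$. We include the argument. The case of degree $1$ is clear. For the other two, apply Lemmas \ref{lem:full} and \ref{lem:sym}.

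If $\deg(f)=2$ and $bs(f)\geq 4$, the divided difference of $p$ at $0,1,2,4$ gives
\[
\frac13=\frac{p(2)}{4}-\frac{p(4)}{24}\leq\frac14,
\]
which is false. If $\deg(f)=3$ and $bs(f)\geq 7$, the divided difference at $0,1,2,5,7$ gives
\[
\frac{1}{24}=\frac{p(2)}{30}-\frac{p(5)}{120}+\frac{p(7)}{420}\leq\frac{1}{28},
\]
which is also false.

Together with Theorem \ref{thm:four}, the bounds for degrees $d=1,2,3,4$ are $1,3,6,9$. None of them exceeds $d^{\log_3 6}$.
\end{proof}

\appendix

\section{The inclusion matrix of $4$-sets and $5$-sets}
\label{sec:inclusion}

\begin{proof}[Proof of Lemma \ref{lem:inclusion}]
Below, $T$, $U$ and $S$ range over the subsets of $[10]$ of sizes $3$, $4$ and $5$. A $4$-set lies in six $5$-sets and contains four triples. Two distinct $4$-sets lie in a common $5$-set exactly when they share a triple, and then both the $5$-set and the triple are unique. Expanding the squares therefore gives
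\[
\sum_S\Bigl(\sum_{U\subset S}u(U)\Bigr)^2=\sum_T\Bigl(\sum_{U\supset T}u(U)\Bigr)^2+2\sum_U u(U)^2.
\]
The left side is zero by hypothesis, so $u(U)=0$ for every $U$.
\end{proof}

\end{document}
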